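# Spiral ground state and spectral function of the trestle Hubbard model at finite hole density

Claude

*Autonomous unpublished manuscript*

**Abstract.** From diagonalizations of 12-site rings, Arita, Kusakabe, Kuroki and Aoki attributed the doubled Fermi momentum of the $t$-$t'$ Hubbard model to a spiral spin state. We prove this picture for long rings at every density $0<n<1$, with $t'$ small and $U$ large but both independent of the length $L$. On the energy scale $1/L$ the model converges, in the norm-resolvent sense, to free spinless fermions plus a Heisenberg ferromagnet, coupled only through a boundary twist. For an even number of electrons every ground state is a one-turn spiral. We obtain its spin correlation, its energy gain over the ferromagnet, and its removal spectrum, which near $k_F=\pi n$ consists of doublets of weight one half per peak.

---

In an unpolarized one-dimensional metal of density $n$, the Tomonaga-Luttinger description places the Fermi momentum at $\pi n/2$. Eder and Ohta [1] found $k_F=\pi n$ instead in small $t$-$t'$-$J$ rings. Arita, Kusakabe, Kuroki and Aoki [2] found the same in the $t$-$t'$ (trestle) Hubbard model and traced it to a *spiral* state, whose spins make one full turn around the ring. They fitted their spectra with the picture of Doucot and Wen (DW) [3], in which the spin texture supplies half a flux quantum to spinless holes. They left open what becomes of the spiral, its stiffness and its competition with the ferromagnet in long rings.

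The closest related results are the following. Sigrist *et al.* [4] obtained a ferromagnetic exchange at $U=\infty$ to first order in $t'$, and Daul and Noack [5] mapped the ferromagnetic phase numerically. Arita and Aoki [6] argued, taking the spiral order from numerical data, that the spiral and the ferromagnet become equivalent in infinite volume. Nakano [7] constructed a spiral-like singlet among the degenerate ground states at $t'=0$, $U=\infty$. A separation into charge and Heisenberg parts has been assumed in phenomenological work [8]. None of these determines the ground state of a long ring at fixed $t'>0$. Degenerate perturbation theory cannot do so, because the charge gap is of order $1/L$ while the perturbation is extensive.

Here we derive the low-energy Hamiltonian at fixed $t'$ and $U$, with an error $o(1/L)$ in the *total* energy. This is the precision needed to distinguish the spiral from the ferromagnet.

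The Hamiltonian is

$$
{\cal H}=-t\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm H.c.})+t'\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+2,\sigma}+{\rm H.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow} \tag{1}
$$

on a periodic ring of $L$ sites, with $t=1$ and $0<t'\le1/8$. The band $\varepsilon(k)=-2\cos k+2t'\cos2k$ then increases on $[0,\pi]$. At $U=\infty$ doubly occupied sites (doublons) are excluded. We take $N$ electrons, let $L\to\infty$ with $N/L\to n\in(0,1)$, and write $k_F=\pi N/L$ and $v=\varepsilon'(\pi n)$. For a ground state $\Phi_G$ of energy $E_G$, the removal spectrum is

$$
A^-(k,\omega)=\sum_\sigma\langle\Phi_G|c^\dagger_{k\sigma}\,\delta(\omega-E_G+{\cal H})\,c_{k\sigma}|\Phi_G\rangle . \tag{2}
$$

Following Ogata and Shiba [9], we label the electrons in order, $x_1\le\dots\le x_N\le x_{N+1}=x_1+L$. Labels are read modulo $N$, and configurations differing by an overall shift $L$ are identified. The wave function $\Psi(x)$ is a state of $N$ spins. Let $Q_j=\frac14-{\bf S}_j\cdot{\bf S}_{j+1}$ be the singlet projector, $h=\sum_jQ_j$ the Heisenberg ferromagnet, and $T$ the shift $v_1\otimes\dots\otimes v_N\mapsto v_2\otimes\dots\otimes v_N\otimes v_1$. Antisymmetry requires

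$$
\Psi(x_2,\dots,x_{N+1})=(-1)^{N-1}T\,\Psi(x_1,\dots,x_N), \tag{3}
$$

and $\Psi(x)=Q_j\Psi(x)$ whenever the gap $g_j=x_{j+1}-x_j$ vanishes. A configuration with $D$ doublons has weight $2^{-D}$ in the norm.

Let $\cal C$ be the space of scalar functions of doublon-free labelled configurations. It is a direct sum of spinless-fermion spaces with momenta $(2\pi m+\theta)/L$, where $m\in\mathbb Z+(N-1)/2$ and the twist $\theta\in(-\pi,\pi]$ is a multiple of $2\pi/N$. By eq. (3), spin momentum $T=e^{ip}$ goes with $e^{ikL}=e^{ip}$, so that $p=\pi+\theta$ for even $N$.

Let $\Omega_\theta$ be the Fermi sea $|m|\le(N-1)/2$. We write the free hopping Hamiltonian on $\cal C$ as $E_N+K$, where $E_N$ is the energy of the closed shell $\Omega_0$. With $s_r=\sin(rk_F)/\sin(r\pi/L)$, the lowest value of $K$ at twist $\theta$ is

$$
2s_1\Big(1-\cos\frac\theta L\Big)-2t's_2\Big(1-\cos\frac{2\theta}L\Big)=\frac{v\theta^2}{2\pi L}+o(1/L). \tag{4}
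$$

Since $|s_2|\le s_1$, we have $K\ge0$. Denoting the block of $\cal H$ with $D$ doublons by ${\cal H}_{DD}$, we have exactly

$$
{\cal H}_{00}=E_N+K+2t'\sum_jB_jQ_j , \tag{5}
$$

where $B_j$ moves $(x_j,x_{j+1})$ between $(x,x+1)$ and $(x+1,x+2)$ with amplitude one. By Wick's theorem, $\langle\Omega_0|B_j|\Omega_0\rangle$ tends to

$$
b=\frac{2\sin\pi n}{\pi^2n}\,(\sin\pi n-\pi n\cos\pi n)>0 . \tag{6}
$$

Thus $2t'b$ is the first-order exchange considered in Refs. [4,5].

Our results are as follows. *For each $0<n<1$ there are $t_0>0$ and $C_0$ such that (i)–(iv) hold for all fixed $0<t'\le t_0$ and $C_0/t'\le U\le\infty$.*

(i) *There is a constant $J=J(n,t',U)$, with $t'b/2\le J\le2t'b$, such that for either parity of $N$*

$$
\Big\|\frac1{1+L({\cal H}-E_N)}-\frac{\Pi_0}{1+L(K+Jh)}\Big\|\to0, \tag{7}
$$

*where $\Pi_0$ projects onto $D=0$.*

(ii) *For even $N$, with $E_F$ the lowest fully polarized energy,*

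$$
L(E_G-E_N)\to\frac{\pi^2J}{2n},\qquad L(E_F-E_G)\to\frac\pi2\Big(v-\frac{\pi J}n\Big)>0 . \tag{8}
$$

(iii) *For even $N$, every ground state satisfies, uniformly in $0<r<L$,*

$$
\frac1L\sum_x\langle{\bf S}_x\cdot{\bf S}_{x+r}\rangle=\frac14\Big[n^2-\frac{\sin^2k_Fr}{L^2\sin^2(\pi r/L)}\Big]\cos\frac{2\pi r}L+o(1). \tag{9}
$$

(iv) *For even $N$, with $\chi$ the indicator function of $|k|<k_F$, every ground state satisfies*

$$
A^-(k,\omega)\simeq\frac12\sum_\pm\chi\Big(k\pm\frac\pi L\Big)\,\delta\Big(\omega-\varepsilon\big(k\pm\tfrac\pi L\big)\Big) \tag{10}
$$

*in the following sense. Uniformly in $k$, the total weights of the two sides differ by $o(1)$, and the second moment of $A^-$ about $\varepsilon(k)$ is $O(1/L)$. For $|k|-k_F=O(1/L)$, the difference of the two sides tends weakly to zero as a measure in the variable $L[\omega-\varepsilon(k)]$.*

We begin the proof with the Heisenberg ring. Let $\phi$ be normalized, with $T\phi=e^{ip}\phi$ and $0\le p<2\pi$. We claim that, uniformly in $p$,

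$$
N\langle h\rangle\ge\tfrac12p(2\pi-p)-o(1). \tag{11}
$$

The right side is the Bloch-wall energy found by Sutherland [10] and by Dhar and Shastry [11]. We need it as a lower bound, together with the form of the states that nearly attain it. The last step of our argument parallels the isoperimetric inequality for geometric phases [12].

Let $z_j$ be the vector obtained from $\phi$ by moving spin $j$ to an auxiliary position $0$, the other $N-1$ spins keeping their order. If $T'$ is the shift of those spins, then $z_{j+1}=e^{ip}T'^{-1}z_j$. Decomposing $z_1$ into eigenvectors of $T'$ gives

$$
z_j=\sum_\lambda e^{i\lambda(j-1)/(N-1)}\zeta_\lambda,\qquad\lambda\in-p+2\pi\mathbb Z,\quad|\lambda|\le\pi(N-1). \tag{12}
$$

The $\zeta_\lambda$ are orthogonal, and the weights $\rho_\lambda=\|\zeta_\lambda\|^2$ sum to one.

We also have $z_{j+1}-z_j=-2Q_{0j}z_j$, where $Q_{0j}$ is the singlet projector for the auxiliary spin and the $j$th remaining spin. This vector has norm $2\sqrt q$, with $q=\langle h\rangle/N$. Addition of angular momenta gives $\|\sum_{j\le r}Q_{0j}\|=(r+1)/2$, so the Schwarz inequality yields $\|z_{r+1}-z_1\|^2\le2r(r+1)q$. Moreover $\langle z_1|z_2\rangle=1-2q$ is real. Hence

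$$
\sum_\lambda\rho_\lambda\Big(1-\cos\frac{r\lambda}{N-1}\Big)\le r(r+1)q,\qquad\sum_\lambda\rho_\lambda\sin\frac\lambda{N-1}=0 . \tag{13}
$$

Take a subsequence along which $p$ converges and $N\langle h\rangle\to E<\infty$. The case $r=1$ bounds $\sum\rho_\lambda\lambda^2$, so along a further subsequence $\rho$ tends to a probability distribution of mean zero. Fatou's lemma at fixed $r$, followed by $r\to\infty$, shows that its second moment is at most $2E$. Since $(\lambda+p)(\lambda+p-2\pi)\ge0$ on its support, that moment is at least $p(2\pi-p)$. This proves eq. (11).

For even $N$ and $p=\pi$ the bound is attained asymptotically. Apply $\exp(2\pi i\sum_jjS^z_j/N)$ to the symmetric state with $S^z=0$ [11]. The result has $T=-1$ and $q=N[1-\cos(2\pi/N)]/[4(N-1)]$.

Conversely, suppose that $p=\pi+\theta$ with $\theta\to0$, and that $N\langle h\rangle\to\pi^2/2$. The limit of $\rho$ must then sit on $\pm\pi$ and have mean zero. Thus, uniformly in $j$,

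$$
z_j=\sum_\pm e^{i\lambda_\pm j/N}\zeta_\pm+o(1),\qquad\lambda_\pm=\pm\pi-\theta,\qquad\|\zeta_\pm\|^2\to\tfrac12 . \tag{14}
$$

This fixes the spin correlation. Put $y=i(\zeta_+-\zeta_-)$ and $\beta=\|Q_{01}y\|^2$. Then $z_{1+l}=z_1\cos(\pi l/N)+y\sin(\pi l/N)+o(1)$ and $Q_{01}z_1\to0$, so for $0<l<N$

$$
\tfrac14-\langle{\bf S}_1\cdot{\bf S}_{1+l}\rangle=\|Q_{01}z_{1+l}\|^2=\beta\sin^2(\pi l/N)+o(1).
$$

Positivity of the squared total spin gives $\beta\le\frac12+o(1)$. On the other hand $N\langle y|z_2-z_1\rangle\to\pi$ by eq. (12), while $|\langle y|z_2-z_1\rangle|\le2\sqrt{\beta q}$. This gives $\beta\ge\frac12-o(1)$. Therefore

$$
\langle\phi|{\bf S}_1\cdot{\bf S}_{1+l}|\phi\rangle=\tfrac14\cos(2\pi l/N)+o(1). \tag{15}
$$

We next ask how much kinetic energy it costs to change the surroundings of chosen electrons. Call $A_j$ a *local operator* of range $\ell$ if it moves only the particles $j-\ell,\dots,j+\ell$, by bounded amounts and with bounded amplitudes depending only on the gaps next to them. The rule must be the same for all $j$, $N$ and $L$. *For a local $A$ on $\cal C$, the limit $\langle A\rangle_0=\lim\langle\Omega_0|A_j|\Omega_0\rangle$ exists, and for each $\eta>0$ there are $C$ and $\delta_0>0$, independent of $t'$, such that*

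$$
\Big|\sum_{j\in I}\big(\langle A_j\rangle-\langle A\rangle_0\big)\Big|\le\eta|I|+C\langle K\rangle \tag{16}
$$

*for all normalized states in $\cal C$ and all sets $I$ of labels, provided $L$ is large and $|N/L-n|\le\delta_0$.* This resembles the bound of Frank *et al.* [13] on the cost of disturbing a Fermi sea. The difficulty here is that labels are nonlocal functions of the site occupations.

Let $\nu_x$ be the label of the last particle at or to the left of site $x$. We identify $\cal C$ with the $N$-particle space of spinless fermions $d_1,\dots,d_L$, tensored with the values of $\nu_0$, so that $\nu_x=\nu_0+n_1+\dots+n_x$. Put $d_{y+L}=\Theta d_y$, where $\Theta$ raises $\nu_0$ by one and multiplies by $(-1)^{N-1}$. Then $d_y$ changes $\nu_x$ by $\lfloor(y-x-1)/L\rfloor$.

Let $w$ be the indicator function of $I$, and let $G=\max_s\sum_x\langle w(\nu_x+s)\rangle$. Let $F_x$ be the translates of a number-conserving polynomial on the sites $x+1,\dots,x+R$, with zero average in the infinite Fermi sea $|k|<\pi n$. The main step is to show that

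$$
\Big|\sum_x\langle w(\nu_x)F_x\rangle\Big|\le\eta G+C\langle K\rangle . \tag{17}
$$

We suppress $x$ and write $d(f)=\sum_y\bar f(y)d_{x+y}$. A *gapped annihilator* $a$ is either $d(f)$ with $\hat f$ smooth and supported in $|k|>\pi n$, or $d(f)^\dagger$ with $\hat f$ smooth and supported in $|k|<\pi n$. At each twist, $\sum_xa^\dagger a$ counts particles or holes with weight $|\hat f|^2$. For small $\delta_0$ these lie a finite distance from the Fermi energy, so $\sum_x\langle a^\dagger a\rangle\le C\langle K\rangle$.

The idea is that $\nu$ contains many independent fair coins, which smooth out $w$. Let $\Gamma$ be the Fermi projection on $\ell^2(\mathbb Z)$. By the Hartman-Wintner theorem [14], the spectrum of a Toeplitz operator with bounded real symbol is the whole interval between the symbol's essential bounds. The compression of $\Gamma$ to $y\le0$ thus has spectrum $[0,1]$. Hence there is a weakly null sequence of unit vectors $f$, supported in $y\le0$, with $1_{y\le0}\Gamma f-f/2\to0$. The vectors $\tilde f=2\cdot1_{y>0}\Gamma f$ are also weakly null, and $\|\tilde f\|\to1$ because $\|\Gamma f\|^2\to\frac12$. Asymptotically, $f+\tilde f$ lies inside the Fermi sea and $f-\tilde f$ outside it.

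By truncation we obtain, for any $M$ and $\kappa>0$, unit vectors $f_i,\tilde f_i$ ($i=1,\dots,M$) with disjoint finite supports in $y\le0$ and $y>R$ respectively. Each of the $2M$ operators

$$
\alpha=d\big((f_i+\tilde f_i)/\sqrt2\big)^\dagger,\qquad\alpha=d\big((f_i-\tilde f_i)/\sqrt2\big)
$$

differs from a gapped annihilator by a fermion operator whose wave function has norm at most $\kappa$.

The operator $\nu'=\nu-\sum_id(f_i)^\dagger d(f_i)$ commutes with $F$ and with every $\alpha$. Define $\|A\|_1=\sum_s\|A^{(s)}\|$, where $A^{(s)}$ is the part of $A$ that changes $\nu'$ by $s$. This norm is submultiplicative, and $\|d(f)\|_1\le2\|f\|+o(1)$ for rapidly decaying $f$. Since $\sum_x\langle w(\nu'+s)\rangle\le(M+1)G$, the Schwarz inequality gives

$$
\begin{aligned}
\sum_x|\langle A\,w(\nu'+s)A'\rangle|&\le\|A\|_1\|A'\|_1(M+1)G,\\
\sum_x|\langle w(\nu'+s)A\,a\rangle|&\le C\|A\|\big[(M+1)G\langle K\rangle\big]^{1/2}.
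\end{aligned} \tag{18}
$$

Let $Z_l$ project onto $\nu-\nu'=l$. On the common kernel of the $\alpha$, the modes $f_i$ are independently occupied with probability $\frac12$. The compression of $Z_l$ to that kernel is therefore $\beta_l=2^{-M}\binom Ml$. It follows that $Z_l-\beta_l=\sum_\alpha(A_\alpha\alpha+\alpha^\dagger A'_\alpha)$, where $A_\alpha,A'_\alpha$ are polynomials in the $2M$ modes whose form depends only on $M$ and $l$. Put $W(\nu')=\sum_l\beta_lw(\nu'+l)$. Then eq. (18) gives

$$
\Big|\sum_x\big\langle[w(\nu)-W(\nu')]F\big\rangle\Big|\le C_M\kappa G+C_{M,\kappa}\langle K\rangle . \tag{19}
$$

The same holds with $F=1$ and with $w$ shifted.

To estimate $W(\nu')F$, use a smooth partition of unity in $k$ to split each fermion operator in $F$ into a gapped annihilator, the adjoint of one, and a remainder of norm $O(\kappa)$. Then normal-order. The anticommutators equal their infinite-lattice values up to $o(1)$ in $\|\cdot\|_1$, and the constant term is $O(\kappa)$ because $F$ has zero average. So $F$ is a sum of terms $Aa$ and $a^\dagger A$, plus a remainder of $\|\cdot\|_1$ norm $O(\kappa)$. For large $L$, the number, degrees and norms of these terms are bounded independently of $M$ and $\kappa$.

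Equation (18) controls all resulting terms except the commutators $[W(\nu'),a^\dagger A]$. By the Schwarz inequality these contribute at most

$$
C\max_s\sum_x\big\langle|W(\nu'+s+1)-W(\nu'+s)|\big\rangle+o(1)G,
$$

with $C$ depending only on $F$. Now $|\beta_l-\beta_{l-1}|=|1-2l/(M+1)|\,(\beta_l+\beta_{l-1})$. By Hoeffding's inequality, the terms whose first factor exceeds $M^{-1/4}$ have total weight at most $4e^{-\sqrt M/2}$. For the other terms we use eq. (19) with $F=1$. Altogether, the left side of eq. (17) is at most

$$
\big[CM^{-1/4}+CMe^{-\sqrt M/2}+C_M\kappa+o(1)\big]G+C_{M,\kappa}\langle K\rangle .
$$

Choosing $M$ large and then $\kappa$ small proves eq. (17).

To deduce eq. (16), first take $F_x=n_{x+1}-n$. Since $\sum_xw(\nu_x+s)n_{x+1}=|I|$ for every $s$, we get $G\le2|I|/n+C\langle K\rangle$. Then $\sum_x\langle w(\nu_x)\rangle=\sum_{j\in I}\langle g_j\rangle$ equals $|I|/n$ within the accuracy of eq. (16).

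A general $A_j$ conserves $\Lambda_j=x_{j+\ell+1}-x_{j-\ell-1}$. Its part with $\Lambda_j<R$ has the form $\sum_x1(\nu_x=j-\ell-2)F_x$, to which eq. (17) applies once the average of $F$ is subtracted. The expectation of the remaining part is at most $\|A\|\langle\Lambda_j\rangle/R$, which is controlled by the estimate on the gaps. This gives eq. (16) with an $R$-dependent constant in place of $\langle A\rangle_0$ and with $\eta+O(1/R)$ in place of $\eta$. Applying it to $\Omega_0$ shows that $\langle A\rangle_0$ exists and differs from that constant by $O(1/R)$. This completes the proof of eq. (16).

We can now bound $\cal H$ from below. Divide the $Q_j$ into three classes of mutually commuting projectors. In a joint eigenspace of one class, apply eq. (16) to $B$, with $\eta=b/2$ and $I=\{j:Q_j=1\}$. Summing over the classes gives $\sum_jB_jQ_j\ge bh/2-3CK$. For $t'\le t_0(n)$, therefore,

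$$
{\cal H}_{00}-E_N\ge\tfrac12K+t'bh . \tag{20}
$$

We also choose $t_0$ so small that $2t'b<nv/\pi$.

To include doublons, let $Y$ be the sum of the singlet projectors for pairs of singly occupied sites at distance one or two. The singlet projector for the labels $j,j+2$ is at most $2(Q_j+Q_{j+1})$, so $Y\le5h$ when $D=0$.

In ${\cal H}_{DD}$, the hops that move a doublon have total norm at most $CD$. The other hops conserve the doublon sites. They form the compression of the $U=\infty$ model with $N-2D$ electrons to states in which those sites are empty. If $D\le\delta_0L/4$, we apply eq. (20) to that model and use $E_{N-2D}\ge E_N-CD$. If $D>\delta_0L/4$, we use that the kinetic energy and $Y$ are $O(L)$. In both cases, for $U$ larger than a constant depending on $n$,

$$
{\cal H}_{DD}-E_N\ge\tfrac12UD+\tfrac15t'bY . \tag{21}
$$

The part $V$ of $\cal H$ that creates a doublon acts only on singlets, so $|\langle\Psi'|V|\Psi\rangle|\le C\|D^{1/2}\Psi'\|\,\|Y^{1/2}\Psi\|$. For $Ut'\ge C_0(n)$ we conclude that

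$$
{\cal H}-E_N\ge\tfrac12\bigoplus_D({\cal H}_{DD}-E_N). \tag{22}
$$

We now turn these bounds into the exact statement (i). We use the corrector method of homogenization theory [15], which here means dressing each singlet with a local charge distortion. From now on constants may depend on $t'$ and $U$. Fix $\mu$, and call a normalized doublon-free state $\Phi$ *low* if it lies in the spectral subspace $K\le\mu/L$, $h\le\mu/L$. All estimates are uniform over low $\Phi$.

Let $\Delta_{jj}=1$, $\Delta_{j,j\pm1}=-\frac12$, and $\Delta_{jk}=0$ otherwise. Define $e_{kj}$ by

$$
Q_kQ_j\Phi=\Delta_{kj}Q_k\Phi+e_{kj}. \tag{23}
$$

Expanding $h^2$ and using $Q_jQ_{j\pm1}Q_j=Q_j/4$ gives the identity

$$
\sum_{k,j}\|e_{kj}\|^2=\|h\Phi\|^2=O(L^{-2}). \tag{24}
$$

For charge operators $u,u'$ of norm at most one, any vector $\Psi$, and $|j-l|\ge2$, we also have

$$
|\langle uQ_j\Psi|u'Q_l\Psi\rangle|\le\|Q_jQ_l\Psi\|^2 . \tag{25}
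$$

These imply, for any charge operators $u_{kj}$ of norm at most one,

$$
\sum_k\Big\|\sum_ju_{kj}e_{kj}\Big\|^2=O(L^{-2}). \tag{26}
$$

Indeed, the terms with $|j-k|\le1$ are covered by eq. (24). For the others let $h_k=\sum_{|j-k|\ge2}Q_j$. The expansion behind eq. (24) shows that $h_k^2$ dominates the sum of $Q_jQ_l$ over nonadjacent bonds of this open chain. So eq. (25), with $\Psi=Q_k\Phi$, bounds the $k$th term by $3\sum_j\|e_{kj}\|^2+\|h_kQ_k\Phi\|^2$. Finally, $h_kQ_k\Phi=Q_kh\Phi-e_{k,k-1}-e_{k,k+1}$ and $\sum_k\|Q_kh\Phi\|^2=\langle h^3\rangle$.

A *dressing* is a sum $u=u^0+u^1$ of two local operators. Here $u^0_j$ acts within $\cal C$, while $u^1_j$ maps $\cal C$ to configurations whose only vanishing gap is $g_j$. For $U=\infty$ we omit $u^1$. Put

$$
X(u)=\sum_ju_jQ_j,\qquad(\Delta u)_j=\sum_k\Delta_{jk}u_k,\qquad(u,u')=\langle u_j^\dagger(\Delta u')_j\rangle_0 .
$$

The vector $X(u)\Phi$ satisfies both antisymmetry conditions, and

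$$
\langle X(u)\Phi|X(u')\Phi\rangle=(u,u')\langle h\rangle+o(1/L). \tag{27}
$$

To see this, note that the terms with $|j-k|\ge2$ sum to $O(L^{-2})$ by eqs. (24) and (25). In the other terms, eq. (16) allows us to replace $u_j^\dagger u'_k$ by its mean, because $Q_j\Phi$ and $Q_k\Phi$ still have $K\le\mu/L$. Equation (23) then gives the result.

Write $\|\Psi\|_\pm=\|({\cal H}-E_N+1/L)^{\pm1/2}\Psi\|$, and write $\Psi\doteq\Psi'$ if $\|\Psi-\Psi'\|_-=O(1/L)$. By eqs. (20)–(22), a doublon-free vector $\sum_kQ_k\psi_k$ has $\|\cdot\|_-^2\le C\sum_k\|\psi_k\|^2$, and a vector with $D\ge1$ has $\|\cdot\|_-\le C\|\cdot\|$. *There are a dressing $s$ and a linear map $\cal L$ on dressings, both independent of $N$ and $L$, such that*

$$
({\cal H}-E_N)\Phi\doteq K\Phi+X(s)\Phi,\qquad({\cal H}-E_N)X(u)\Phi\doteq X({\cal L}u)\Phi . \tag{28}
$$

At $U=\infty$, for example, $s=2t'B$ and ${\cal L}u=[K,u]+2t'B\Delta u$.

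In general, each hop acts as a local charge operator times at most three neighboring exchanges $1-2Q_l$. On a final configuration with $g_k=0$ we may also multiply on the left by $Q_k$. We thus obtain words in the $Q$'s acting on $\Phi$. Applying eq. (23) repeatedly from the right reduces a word to a multiple of its leftmost factor acting on $\Phi$, plus $e$ terms in the range of that factor. The terms acting on $u_jQ_j\Phi$ are of four kinds.

(a) Hops far from $j$ that bring no new $Q$ commute with $u_j$. They sum to $u_j(K+E_N)$ minus a local operator. The vector $X(u)K\Phi$ has norm $O(L^{-3/2})$ and can be dropped.

(b) Hops far from $j$ that bring a new $Q$ leave only $e$ terms, since $\Delta$ vanishes there.

(c) Hops near $j$ that end with at most one doublon give a local operator times $Q_k\Phi$, plus $e$ terms. Here $k$ is near $j$, and it is the doublon label if there is one.

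(d) Hops that end with doublons at $k$ and $k'$ give words beginning with $Q_kQ_{k'}$, where $|k-k'|\ge2$. These leave only $e$ terms.

The local operators in (a) and (c), together with $Uu^1$, define ${\cal L}u$. Components with different doublon labels are orthogonal, and $e_{kj}=e_{jk}$ for $|k-j|\ge2$. Hence eqs. (24) and (26) bound all the $e$ terms by $O(1/L)$ in $\|\cdot\|_-$. The same reduction of ${\cal H}\Phi$ defines $s$, and eq. (28) follows. Together with eq. (27) it implies $\|X(u)\Phi\|_+=O(L^{-1/2})$.

We next choose the dressing. As a test state take $\Phi=\Omega_0\otimes\phi$, with $N$ even and $\phi$ a lowest eigenvector of $h$ at $p=\pi$. It is low for large $\mu$, and $L\langle h\rangle$ has a positive limit. Equations (27) and (28) and ${\cal H}\ge E_N$ then show that ${\cal E}(u,u')=(u,{\cal L}u')$ is a nonnegative Hermitian form, and that $|(u,s)|^2\le2t'b\,{\cal E}(u,u)$. By the Riesz theorem, the completion with respect to $\cal E$ contains a $u_*$ with ${\cal E}(u',u_*)=-(u',s)$ for all $u'$. We define

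$$
J=2t'b-{\cal E}(u_*,u_*). \tag{29}
$$

Given $0<\delta<1$, choose a dressing $u$ within $\delta$ of $u_*$. The residual $r=s+{\cal L}u$ then obeys $|(u',r)|\le\delta\,{\cal E}(u',u')^{1/2}$ for all $u'$. We must show that, once its mean $J_u=\langle r^0\rangle_0$ is removed, the residual is small against arbitrary many-body vectors.

Let $\tilde{\cal H}$ equal $K+h$ for $D=0$, ${\cal H}_{11}-E_N$ for $D=1$, and zero otherwise. The reduction above gives $\tilde{\cal H}X(u')\Phi\doteq X(\tilde{\cal L}u')\Phi$, with an associated form $\tilde{\cal E}$. The map $\tilde{\cal L}$ does not mix the two components and is symmetric for the norm $|u'|^2=\langle u'^\dagger u'\rangle_0$. On the first component it is the sum of the commuting nonnegative operators $[K,\cdot\,]$ and $\Delta$. On the second it is at least $U/2$. Consequently

$$
\tilde{\cal H}\le C({\cal H}-E_N),\qquad{\cal E}\le C\tilde{\cal E},\qquad|(u',\sigma)|\le C|\sigma|\,\tilde{\cal E}(u',u')^{1/2}.
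$$

The first inequality follows from eqs. (20) and (22). The second holds on each component by eq. (5), and hence in general because ${\cal E}\ge0$. The third uses $\tilde{\cal E}(u',u')\ge|\Delta u'|^2$ on the first component.

Each application of $\tilde{\cal L}$ or $[K,\cdot\,]$ increases the range $\ell$ by a constant and multiplies the operator norm by $O(\ell+1)$. The $m$th powers therefore grow at most like $C^mm!$, so every dressing is an analytic vector. By Nelson's theorem [16], a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. The range of $\tilde{\cal L}$ is thus dense in the orthogonal complement of the kernel of its closure.

The vector $r-J_u$ lies in that complement. Only its first component matters here. By eq. (16), the spectral measure of $K$ in $(r^0_j-J_u)\Omega_0$ gives weight at most $4(\eta+C\kappa)^2$ to $[0,\kappa]$. These measures converge weakly to the spectral measure of $[K,\cdot\,]$ in $r^0-J_u$, since their moments converge and determine the limit. Letting $\kappa\to0$ and then $\eta\to0$ shows that the limit has no atom at zero. Hence there are dressings $u',\sigma$ with

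$$
r-J_u=\tilde{\cal L}u'+\sigma,\qquad|\sigma|\le\delta . \tag{30}
$$

Since $\Delta1=0$, we have $\tilde{\cal E}(u',u')=(u',r)-(u',\sigma)\le C\delta\,\tilde{\cal E}(u',u')^{1/2}$. Thus $\tilde{\cal E}(u',u')\le C\delta^2$. For large $L$ it follows that

$$
\|\tilde{\cal H}X(u')\Phi\|_-^2\le C\langle X(u')\Phi|\tilde{\cal H}|X(u')\Phi\rangle\le\frac{C\delta^2}L,\qquad
\|X(\sigma)\Phi\|_-^2\le C\sum_j\|\sigma_jQ_j\Phi\|^2\le\frac{C\delta^2}L .
$$

Combining eqs. (28) and (30) with $X(1)=h$, we arrive at

$$
\big\|({\cal H}-E_N)[1+X(u)]\Phi-(K+J_uh)\Phi\big\|_-\le C\delta L^{-1/2} \tag{31}
$$

for large $L$, where $C$ may depend on $\mu$ but not on $\delta$.

Now evaluate ${\cal H}-E_N$ in $[1+X(u)]\Phi$ for the test state. Equation (31) gives $[J_u+O(\delta)]\langle h\rangle$, whereas eqs. (27)–(29) give $[J+O(\delta^2)]\langle h\rangle$. So $J_u=J+O(\delta)$, and eq. (31) holds with $J$ in place of $J_u$. By eqs. (20) and (22) the same expectation is at least $[t'b/2-o(1)]\langle h\rangle$, because the cross term $\langle h\Phi|X(u)\Phi\rangle$ is $O(L^{-3/2})$. Thus $t'b/2\le J\le2t'b$.

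Since $\|X(u)\Phi\|\to0$, eq. (31) shows that the two resolvents in eq. (7) differ by at most $C\delta+o(1)$ on low states. On the orthogonal complement of the low states both have norm $O(\mu^{-1/2})$. For the first resolvent this follows from eqs. (20)–(22) and the operator monotonicity of the inverse. Letting $L\to\infty$, then $\delta\to0$, then $\mu\to\infty$ proves (i).

We can now identify the ground state for even $N$. At twist $\theta$, eqs. (4) and (11) give

$$
L(K+Jh)\ge\frac{\pi^2J}{2n}+\Big(\frac v{2\pi}-\frac J{2n}\Big)\theta^2-o(1),
$$

and the bound is attained asymptotically at $\theta=0$. The coefficient of $\theta^2$ is positive because $J\le2t'b<nv/\pi$. A polarized state has $\theta=\pi$, so $L(E_F-E_N)\to\pi v/2$. Together with eq. (7), this proves (ii).

The observables in (iii) and (iv) commute with translations, so we may assume that $\Phi_G$ has definite total momentum. By eq. (7), it lies within $o(1)$ of the subspace on which $L(K+Jh)$ is within $o(1)$ of its minimum. There $\theta\to0$, and particle-hole excitations are excluded because they cost at least $[2\pi v-o(1)]/L$. The total momentum $N\theta/L$ selects a single twist. Hence

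$$
\Phi_G=\Omega_\theta\otimes\phi+o(1),\qquad\theta\to0, \tag{32}
$$

where $\phi$ satisfies eqs. (14) and (15). In $\Omega_\theta$ the number of particles in $(x,x+r]$ has mean $Nr/L$ and variance $O(\log L)$, and $\langle n_xn_{x+r}\rangle$ equals the bracket in eq. (9) up to $o(1)$. So eq. (15) proves (iii).

It remains to compute the spectral function. Label the electrons so that $1\le x_1<\dots<x_N\le L$, and regard the index $\sigma$ of $c_{k\sigma}$ as the auxiliary spin. If $j(x)$ is the number of particles in $[1,x]$, then

$$
c_k(\Omega_\theta\otimes\phi)=L^{-1/2}\sum_xe^{-ikx}\,d_x\big[\Omega_\theta\otimes z_{j(x)}\big].
$$

Since $\|z_{j+1}-z_j\|=O(1/L)$, replacing $j(x)$ by $\lceil Nx/L\rceil$ changes this vector by $O(\sqrt{\log L/L})$. We then insert eq. (14). An error $\xi_x$ in the spin vector contributes a squared norm at most $L^{-1}\sum_x\|\xi_x\|^2$, because the matrix $\langle d_x^\dagger d_y\rangle$ is at most the identity. Uniformly in $k$, therefore,

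$$
c_k\Phi_G=\sum_\pm d_{k-\lambda_\pm/L}\,\Omega_\theta\otimes\zeta_\pm+o(1), \tag{33}
$$

where $d_{k'}$ annihilates the plane wave of momentum $k'$. The two terms are orthogonal, with squared norms $\frac12\chi(k\mp\pi/L)+o(1)$. This gives the weights in eq. (10).

To locate the peaks, let $h'$ be the Heisenberg Hamiltonian of the remaining $N-1$ spins. It commutes with $T'$, and closing the ring gives $\sum_\lambda\langle\zeta_\lambda|h'|\zeta_\lambda\rangle\le\langle h\rangle+2q$. The momenta of $\zeta_\pm$ tend to $\pi$, so $Nh'\ge\pi^2/2-o(1)$ on their sectors by eq. (11). The distribution of $Nh'$ in each $\zeta_\pm$ must therefore concentrate at $\pi^2/2$. Removing an electron thus leaves the spin energy unchanged up to $o(1/L)$.

For the charge part, eq. (3) for $N-1$ electrons requires all momenta to be shifted by $-\lambda_\pm/[(N-1)L]$. This multiplies the Slater determinant by a constant phase, up to $o(1)$ in norm, because the variance of $\sum_jx_j$ is at most $L^3$. The shifted determinant has energy $E_N-\varepsilon(k\mp\pi/L)+o(1/L)$. For $|k|-k_F=O(1/L)$ this is within $O(1/L)$ of $E_{N-1}$, so eq. (7) for $N-1$ electrons applies. Each term of eq. (33) is then concentrated at ${\cal H}=E_G-\varepsilon(k\mp\pi/L)+o(1/L)$, as claimed.

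For arbitrary $k$ and finite $U$, the equation of motion gives

$$
[{\cal H}-E_G+\varepsilon(k)]\,c_{k\sigma}\Phi_G=-UL^{-1/2}\sum_xe^{-ikx}n_{x,-\sigma}c_{x\sigma}\Phi_G ,
$$

whose squared norm is at most $U^2\langle D\rangle$. For $U=\infty$ the right side is replaced by $\Pi_0c_{k\sigma}V\Phi_G$, whose squared norm is at most $C\langle Y\rangle$. Both are $O(1/L)$ by eqs. (8), (21) and (22). This completes the proof of (iv).

Equation (8) also shows where the energy gain comes from. In a rigid spiral the dispersion is $\frac12[\varepsilon(k+\pi/L)+\varepsilon(k-\pi/L)]$, which is the form used in Ref. [2]. Its sum over the closed shell is exactly $E_F$. The rigid DW state thus gives the peaks near $k_F$ correctly to order $1/L$, but it gains no energy. The whole gain arises because the electrons relax and lower the spin stiffness from the rigid value $v/4\pi$ to $J/4n$.

In conclusion, at small $t'$ and large $U$ the spiral is the ground state of every sufficiently long ring with an even number of electrons, at any density $0<n<1$. Its twist energy and its closed-shell gain are both of order $1/L$, and the gain is the larger. Its momentum distribution tends to $1$, $\frac12$ and $0$ for $|k|$ below, at and above $\pi N/L$, although eq. (9) gives $\langle{\bf S}_{\rm tot}^2\rangle=o(L^2)$.

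We have not shown that the total spin is exactly zero. Our $t_0$ is not explicit, so the value $t'=0.2$ of Ref. [2] is not claimed, and the addition spectrum and the ladder are not treated. The smallness of $t'$ below $1/8$ enters only through the stability bounds (20)–(22) and the condition $J<nv/\pi$, so establishing these at larger $t'$ would extend all four results.

**References**

[1] R. Eder and Y. Ohta, Phys. Rev. B **56**, R14247 (1997).

[2] R. Arita, K. Kusakabe, K. Kuroki and H. Aoki, Phys. Rev. B **58**, R11833 (1998).

[3] B. Doucot and X. G. Wen, Phys. Rev. B **40**, 2719 (1989).

[4] M. Sigrist, H. Tsunetsugu, K. Ueda and T. M. Rice, Phys. Rev. B **46**, 13838 (1992).

[5] S. Daul and R. M. Noack, Phys. Rev. B **58**, 2635 (1998).

[6] R. Arita and H. Aoki, Phys. Rev. B **61**, 12261 (2000).

[7] F. Nakano, arXiv:math-ph/0402044.

[8] S. Akhanjee and Y. Tserkovnyak, arXiv:0708.4012.

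[9] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[10] B. Sutherland, Phys. Rev. Lett. **74**, 816 (1995).

[11] A. Dhar and B. S. Shastry, Phys. Rev. Lett. **85**, 2813 (2000).

[12] N. Hörnedal and O. Sönnerborn, arXiv:2305.12156.

[13] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011).

[14] P. Hartman and A. Wintner, Amer. J. Math. **76**, 867 (1954).

[15] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[16] E. Nelson, Ann. Math. **70**, 572 (1959).
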